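\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^\tau \!\! \int_\Omega #1 \dx \dt}
\newcommand{\jump}[1]{\left[ #1 \right]_{t=0}^{t=\tau}}

\title{Weak--strong uniqueness for the compressible Navier--Stokes system
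without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Feireisl's weak--strong uniqueness theorem for the
compressible Navier--Stokes system with non--monotone pressure. The two
densities are compared through the $L^2$ distance between the square roots of
their internal energies, so that the sign of the derivative of the pressure
plays no role.
\end{abstract}

\section{Introduction}

Consider a viscous barotropic fluid filling a bounded Lipschitz domain
$\Omega \subset R^N$, $N = 1,2,3$. Its density $\vr = \vr(t,x)$ and velocity
$\vu = \vu(t,x)$ obey
\begin{equation} \label{M1}
\partial_t \vr + \Div (\vr \vu) = 0,
\end{equation}
\begin{equation} \label{M2}
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) = \Div \bS(\Grad \vu),
\end{equation}
with the Newtonian stress
\begin{equation} \label{M3}
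\bS(\Grad \vu) = \mu \left( \Grad \vu + \Grad^t \vu - \frac{2}{N} \Div \vu \, \mathbb{I} \right)
+ \lambda \Div \vu \, \mathbb{I}, \quad \mu > 0, \ \lambda \geq 0.
\end{equation}
The boundary condition and the equation of state are
\begin{equation} \label{M4}
\vu|_{\partial \Omega} = 0,
\end{equation}
\begin{equation} \label{M5}
p(\vr) = a \vr^\gamma + q(\vr), \quad a > 0, \ \gamma > 1, \ q \in C^\infty_c(0,\infty).
\end{equation}
For $N = 1$ the stress reduces to $\lambda \partial_x u$, and the fluid is
viscous only if $\lambda > 0$, which we then assume. The same restriction is
implicit in \cite{Fe18}, where the coercivity of the viscous term is used and
the inviscid system is expressly excluded.

Global weak solutions were constructed for $q \equiv 0$ by Lions \cite{Li} and
by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and for non--monotone
pressures by Feireisl \cite{Fe02} and by Bresch and Jabin \cite{BJ}, in each
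case under restrictions on $\gamma$. For smooth solutions, see Matsumura and
Nishida \cite{MN}.

Germain \cite{Ge} proved that a weak solution with some extra regularity agrees
with a strong solution having the same data. For increasing pressures, the
extra regularity was removed in \cite{FJN}, \cite{FNS}. The pressure law
(\ref{M5}) was treated by Feireisl \cite{Fe18}, whose argument was carried over
to Lipschitz perturbations and to measure--valued solutions by Chaudhuri
\cite{Ch18}, \cite{Ch19}.

The proof in \cite{Fe18} follows the relative entropy method of Dafermos
\cite{Da}, and therefore needs a convex potential. The pressure is split into
two parts, the part $q$ is removed from the energy, and the densities are
compared through the Taylor remainder of the convex potential that is left.
This remainder behaves differently for moderate and for extreme densities.
Accordingly, one needs a lower bound in each regime, and the error terms are
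decomposed into ``essential'' and ``residual'' parts.

The aim of this note is to dispense with the splitting, the convexity and the
decomposition. After adding a multiple of the mass, the internal energy is the
square of an \emph{increasing} function $s(\vr)$, whether or not $p$ is
monotone. We compare two densities $\vr$ and $r$ by
$\| s(\vr) - s(r) \|_{L^2}$. On expanding the square, the energy inequality
takes care of $s(\vr)^2$ and the renormalized continuity equation of the cross
term. All error terms are then handled by one global Lipschitz bound,
(\ref{R3}) below.

Expanding a square in this way is the classical argument of Serrin \cite{Se}
for incompressible fluids. We treat the kinetic energy as in \cite{FJN}, and we
absorb density errors by the viscous dissipation as in \cite{Ge}, \cite{Fe18}.
Square roots of the density and of the internal energy are familiar variables
in the design of numerical schemes, see Rozema et al.\ \cite{RKVV} and
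Nordstr\"om \cite{No}. We are not aware of an earlier use of the distance
$\| s(\vr) - s(r) \|_{L^2}$ for weak--strong uniqueness. The proof uses no
result from these papers.

\section{Dissipative weak solutions, main result}

The pressure potential
\[
P(\vr) = \frac{a}{\gamma - 1} \vr^\gamma + \vr \int_1^\vr \frac{q(z)}{z^2} \, {\rm d}z
\]
satisfies $\vr P' - P = p$ and $P(0) = 0$. As in \cite{Fe18}, a
\emph{dissipative weak solution} of (\ref{M1}--\ref{M5}) is a pair $[\vr, \vu]$,
\[
0 \leq \vr \in L^\infty(0,T; L^\gamma(\Omega)), \quad
\vu \in L^2(0,T; W^{1,2}_0(\Omega; R^N)), \quad
\vr \vu \in L^\infty(0,T; L^{\frac{2\gamma}{\gamma+1}}(\Omega; R^N)),
\]
with the following properties.
\begin{itemize}
\item Continuity equation: for $\tau \in [0,T]$ and
$\varphi \in C^1([0,T] \times \overline{\Omega})$,
\begin{equation} \label{D1}
\jump{ \intO{ \vr \varphi } } =
\intQ{ \vr \left( \partial_t \varphi + \vu \cdot \Grad \varphi \right) }.
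\end{equation}
\item Momentum equation: for $\tau \in [0,T]$ and
$\bfphi \in C^1([0,T] \times \overline{\Omega}; R^N)$ vanishing on $\partial \Omega$,
\begin{equation} \label{D2}
\jump{ \intO{ \vr \vu \cdot \bfphi } } =
\intQ{ \Big[ \vr \vu \cdot ( \partial_t \bfphi + \vu \cdot \Grad \bfphi )
+ p(\vr) \Div \bfphi - \bS(\Grad \vu) : \Grad \bfphi \Big] }.
\end{equation}
\item Renormalized continuity equation: for $\tau$ and $\varphi$ as in
(\ref{D1}), and $b \in C^1[0,\infty)$ with $b' \in C_c[0,\infty)$,
\begin{equation} \label{D3}
\jump{ \intO{ b(\vr) \varphi } } =
\intQ{ \Big[ b(\vr) ( \partial_t \varphi + \vu \cdot \Grad \varphi )
+ \big( b(\vr) - \vr b'(\vr) \big) \varphi \, \Div \vu \Big] }.
\end{equation}
\item Energy inequality:\footnote{The factor $\frac12$ is missing from the
corresponding display in \cite{Fe18}. This is a misprint, as the factor is
present when the inequality is applied there.} for a.a.\ $\tau \in [0,T]$,
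\begin{equation} \label{D4}
\jump{ \intO{ \left( \frac12 \vr |\vu|^2 + P(\vr) \right) } }
+ \intQ{ \bS(\Grad \vu) : \Grad \vu } \leq 0.
\end{equation}
\end{itemize}
A \emph{classical solution} $[r, \vU]$ satisfies (\ref{M1}--\ref{M5}) pointwise
and, again as in \cite{Fe18}, belongs to the class
\begin{equation} \label{D5}
r \in C^1([0,T] \times \overline{\Omega}), \quad \min r > 0, \quad
\vU \in C^1([0,T] \times \overline{\Omega}; R^N), \quad \vU|_{\partial \Omega} = 0.
\end{equation}

\begin{Theorem}[Feireisl \cite{Fe18}] \label{T1}
Consider problem (\ref{M1}--\ref{M5}) in a bounded Lipschitz domain
$\Omega \subset R^N$. If a dissipative weak solution $[\vr, \vu]$ and a
classical solution $[r, \vU]$ on $[0,T]$ have the same initial data,
\[
\vr(0,\cdot) = r(0,\cdot) > 0, \quad \vr \vu(0,\cdot) = r(0,\cdot) \vU(0,\cdot),
\]
then $\vr = r$ and $\vu = \vU$ a.e.\ in $(0,T) \times \Omega$.
\end{Theorem}

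The next two sections contain the proof. We write $f \lesssim g$ for
$f \leq Cg$, where $C$ depends only on $p$, $\mu$, $\lambda$, $\Omega$, $r$,
$\vU$, and $f \approx g$ for $f \lesssim g \lesssim f$.

\section{Relative energy} \label{R}

The derivatives $P'$ and $p'$ are positive multiples of $\vr^{\gamma-1}$ up to
bounded functions. We may therefore fix a constant $K > 0$ so large that
\begin{equation} \label{R1}
P'(\vr) + K \approx 1 + \vr^{\gamma-1}, \qquad |p'(\vr)| \lesssim 1 + \vr^{\gamma-1}.
\end{equation}
Integration from $0$ gives $P + K\vr \approx \vr + \vr^\gamma$ and
$|p| \lesssim \vr + \vr^\gamma$. We define
\[
s(\vr) = \sqrt{ P(\vr) + K \vr }, \qquad \pi(\vr) = \frac{p(\vr)}{s(\vr)}, \quad \pi(0) = 0.
\]
Then $|\pi| \lesssim s$, both functions are continuous on $[0,\infty)$, and the
relation $\vr P' - P = p$ becomes
\begin{equation} \label{R2}
2 \vr s' = s + \pi.
\end{equation}
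Moreover, by (\ref{R1}), for $\vr > 0$,
\[
s' = \frac{P' + K}{2s} \approx \sqrt{ \frac{1 + \vr^{\gamma-1}}{\vr} } \geq (\sqrt{\vr})',
\qquad
|\pi'| \leq \frac{|p'|}{s} + \frac{|p|}{s^2} \, s' \lesssim s'.
\]
Consequently,
\begin{equation} \label{R3}
| \sqrt{\vr} - \sqrt{r} | + | \pi(\vr) - \pi(r) | \lesssim | s(\vr) - s(r) |
\quad \mbox{for all } \vr, r \geq 0.
\end{equation}

Now let $[\vr, \vu]$ be a dissipative weak solution and let $[r, \vU]$ be in
the class (\ref{D5}). We abbreviate
\[
\vw = \vu - \vU, \quad s = s(\vr), \quad \pi = \pi(\vr), \quad \ts = s(r), \quad \tp = \pi(r).
\]
Our \emph{relative energy} is
\[
\cE = \intO{ \left( \frac12 \vr |\vw|^2 + (s - \ts)^2 \right) } = I_1 + I_2,
\]
\[
I_1 = \intO{ \left( \frac12 \vr |\vw|^2 + s^2 \right) }, \qquad
I_2 = \intO{ \left( \ts^2 - 2 s \ts \right) }.
\]
Note that $s \in L^\infty(0,T; L^2(\Omega))$ and, by (\ref{D4}),
$\cE \in L^\infty(0,T)$. The relations below hold for a.a.\ $\tau \in [0,T]$.

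For $I_1$, we add (\ref{D4}), (\ref{D1}) with $\varphi = \frac12 |\vU|^2 + K$,
and (\ref{D2}) with $\bfphi = - \vU$. Since $p(\vr) = s\pi$, the result is
\begin{equation} \label{R4}
\jump{I_1} + \intQ{ \bS(\Grad \vu) : \Grad \vw }
\leq - \intQ{ \Big[ \vr \vw \cdot ( \partial_t \vU + \vu \cdot \Grad \vU ) + s \pi \, \Div \vU \Big] }.
\end{equation}

For $I_2$, we use (\ref{D3}) with $b = s$. To justify this choice, take
$b_k(\vr) = \chi(k^{-1} \log \vr) s(\vr)$, where $\chi \in C^\infty_c(R)$,
$\chi(0) = 1$. These functions are admissible in (\ref{D3}), and
$|b_k| + |\vr b_k'| \lesssim s$ by (\ref{R2}). As $k \to \infty$, we have
$b_k \to s$ and $2 \vr b_k' \to s + \pi$ pointwise on $[0,\infty)$. Dominated
convergence, with $\varphi = 2\ts$, yields
\[
\jump{ \intO{ 2 s \ts } } = \intQ{ \Big[ s \, \cL \ts - \ts \pi \, \Div \vu \Big] },
\qquad
\cL \ts := 2 \partial_t \ts + 2 \vu \cdot \Grad \ts + \ts \, \Div \vu.
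\]
On the other hand, $\ts \, \cL \ts = \partial_t \ts^2 + \Div (\ts^2 \vu)$, and
$\vu$ vanishes on $\partial \Omega$. Hence
\begin{equation} \label{R5}
\jump{I_2} = \intQ{ \Big[ \ts \pi \, \Div \vu - (s - \ts) \cL \ts \Big] }.
\end{equation}

\section{Weak--strong uniqueness} \label{W}

Let $[r, \vU]$ now be the classical solution from Theorem \ref{T1}, so that
$\cE(0) = 0$.

\medskip

\noindent $\bullet$ {\bf Step 1}

Put $\vA = \partial_t \vU + \vU \cdot \Grad \vU$. The momentum equation for
$[r, \vU]$, tested with $\vw \in W^{1,2}_0(\Omega; R^N)$, gives
\begin{equation} \label{W1}
\intO{ \bS(\Grad \vU) : \Grad \vw } = \intO{ \Big[ \ts \tp \, \Div \vw - r \vA \cdot \vw \Big] }.
\end{equation}
The continuity equation for $[r, \vU]$ and (\ref{R2}) give
$2 ( \partial_t \ts + \vU \cdot \Grad \ts ) = - (\ts + \tp) \Div \vU$, that is,
\begin{equation} \label{W2}
\cL \ts = 2 \vw \cdot \Grad \ts + \ts \, \Div \vw - \tp \, \Div \vU.
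\end{equation}
We add (\ref{R4}) and (\ref{R5}), insert (\ref{W2}), and subtract the time
integral of (\ref{W1}). The four terms containing $\pi$ or $\tp$ factorize:
\[
- s \pi \, \Div \vU + \ts \pi \, \Div \vu + (s - \ts) \tp \, \Div \vU - \ts \tp \, \Div \vw
= (\pi - \tp) \big( \ts \, \Div \vw - (s - \ts) \Div \vU \big).
\]
Thus
\begin{equation} \label{W3}
\cE(\tau) + \intQ{ \bS(\Grad \vw) : \Grad \vw } \leq \intQ{ \cR },
\end{equation}
where
\[
\begin{split}
\cR = {} & (\pi - \tp) \big( \ts \, \Div \vw - (s - \ts) \Div \vU \big)
- (s - \ts) \big( 2 \vw \cdot \Grad \ts + \ts \, \Div \vw \big) \\
& - (\vr - r) \vA \cdot \vw - \vr \vw \cdot ( \vw \cdot \Grad \vU ).
\end{split}
\]

\medskip

\noindent $\bullet$ {\bf Step 2}

The functions $r$, $\ts$, $\Grad \ts$, $\Grad \vU$, $\vA$ are bounded by
(\ref{D5}). By (\ref{R3}), we have $|\pi - \tp| \lesssim |s - \ts|$ and
$|\vr - r| \lesssim |s - \ts| ( \sqrt{\vr} + \sqrt{r} )$. Therefore
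\begin{equation} \label{W4}
|\cR| \lesssim \vr |\vw|^2 + (s - \ts)^2 + |s - \ts| \big( |\vw| + |\Grad \vw| \big).
\end{equation}

\medskip

\noindent $\bullet$ {\bf Step 3}

For $\vw \in W^{1,2}_0(\Omega; R^N)$, integration by parts and the Poincar\'e
inequality show that
\[
\intO{ \bS(\Grad \vw) : \Grad \vw }
= \intO{ \left[ \mu |\Grad \vw|^2 + \Big( \lambda + \mu - \frac{2\mu}{N} \Big) |\Div \vw|^2 \right] }
\gtrsim \| \vw \|^2_{W^{1,2}(\Omega; R^N)}.
\]
By Young's inequality, the last term in (\ref{W4}) is then absorbed by the
dissipation in (\ref{W3}), at the cost of a multiple of $(s - \ts)^2$. This
leaves
\[
\cE(\tau) \lesssim \int_0^\tau \cE(t) \dt \quad \mbox{for a.a. } \tau \in [0,T],
\]
and Gronwall's lemma gives $\cE = 0$ a.e. It follows from (\ref{R3}) that
$\vr = r > 0$, and hence that $\vu = \vU$. Theorem \ref{T1} is proved. \qed

\section{Concluding remarks}

The bound on $p'$ in (\ref{R1}) is only a convenience. Theorem \ref{T1} holds
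for every $\gamma > 1$ and every pressure satisfying
\[
p \in C^1[0,\infty), \qquad |p(\vr)| \lesssim \vr^\gamma, \qquad
\liminf_{\vr \to \infty} \vr^{-\gamma} p(\vr) > 0,
\]
with $P(\vr) = \vr \int_0^\vr z^{-2} p(z) \, {\rm d}z$. Indeed, the first
relation in (\ref{R1}) and the bound $|\pi| \lesssim s$ remain true. Only the
estimate of $\pi(\vr) - \pi(r)$ in (\ref{R3}) has to be checked, and it is
needed only for $r$ in a compact subset of $(0,\infty)$. If
$\frac12 s(r) \leq s(\vr) \leq 2 s(r)$, it follows from the mean value theorem.
Otherwise, $|\pi(\vr) - \pi(r)| \lesssim s(\vr) + s(r) \leq 3 |s(\vr) - s(r)|$.
An example is $p(\vr) = \vr^\gamma (2 + \sin \vr)$, which is not a Lipschitz
perturbation of an increasing function and so lies outside the class treated
in \cite{Ch18}.

The remainder $\cR$ generally contains $\Div \vw$, even when $p$ is increasing.
Our constants thus depend on the viscosity, and for inviscid limits $\cE$ is no
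substitute for the usual relative energy.

\end{document}
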